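# A short proof of Ghosh's dichotomy for Palm measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that, for a rigid and tolerant point process, two reduced Palm measures are equivalent if the rigid statistics of the conditioning points agree, and singular otherwise. We give a short proof of the full theorem. It works in one fixed window, where tolerance gives the process a positive density with respect to a simple reference measure. Removing points only shifts a parameter of that measure. The proof also gives a single exceptional null set of tuples, valid for all pairs at once.

## 1. Introduction

**Previous results.** Osada and Shirai [10] showed that two reduced Palm measures of the Ginibre process are equivalent if they have the same order, and singular otherwise. Related results for other determinantal processes are due to Olshanski [9], Bufetov [1], and Bufetov and Qiu [3]. Ghosh [7, Theorem 2.1] derived a general dichotomy from the rigidity and tolerance properties of Ghosh and Peres [8]. It applies, for example, to the zeros of the planar Gaussian analytic function.

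I know of no proof of the full theorem other than Ghosh's, but there are related partial results. Bufetov and Qiu [3, Proposition 8.1] give a short proof that number rigidity makes Palm measures of different orders singular. Dereudre, Hardy, Leblé and Maïda [5, Theorem 3.7] describe the Campbell measures of stationary canonical Gibbs states of the log-gas. In the opposite direction, Bufetov [2] recovers conditional laws from Palm measures. In these results the only statistic involved is the number of points.

**What is new.** Ghosh surrounds the two conditioning tuples by nested unions of shrinking balls. He proves a support lemma for such families and deduces singularity by a Borel–Cantelli argument. For equivalence, he constructs a candidate Palm kernel on the event that the balls contain no other point, verifies it by a chain of a dozen identities, and lets the radii tend to zero.

Our proof needs no shrinking balls, support lemma, candidate kernel or limit of probabilities. It uses the *additivity* of the vector $T$ of rigid statistics, which makes it unnecessary to isolate the conditioning points from the others. In a fixed window we define measures $Q_t$ and show that

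$$
\text{law of the process}=f(\xi)\,Q_0(d\xi),
\qquad\text{whence}\qquad
\rho(x)\,P_x(d\xi)=f(x+\xi)\,Q_{T(x)}(d\xi).
$$

Here $f>0$, $\rho$ is the correlation function, and the first identity holds on the event that the window contains enough points. The second identity describes the whole Palm measure $P_x$. It shows that the null sets of $P_x$ depend only on $T(x)$.

**Credit.** Step 1 below is the counting argument of [3], applied to a vector of statistics. The coarea formula, and conditioning the exterior on the rigid statistics, also appear in [7]. Step 3 adapts the classical computation of Palm measures for a finite process with a density (see [4, §3.2]). No result of these papers is used in the proof.

## 2. Statement

Let $\Xi$ be a second countable Riemannian manifold without boundary, with dimension $d\ge1$ and volume measure $\mu$. Let $\mathcal S$ be the standard Borel space of locally finite counting measures (*configurations*) on $\Xi$. We write $\sim$ for mutual absolute continuity and $\perp$ for mutual singularity.

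Let $X=\bigsqcup_{n\ge0}\Xi^n$ be the space of tuples, and let $|x|$ denote the length of $x$. On $\Xi^n$ write $dx=\mu^{\otimes n}(dx)$, and define
$$\lambda(dx)=dx/|x|!$$
on $X$. The empty tuple has mass $1$. When a tuple $x$ is added to or subtracted from a configuration, it stands for $\sum_i\delta_{x_i}$.

Let $k\ge0$, and let $\Phi_1,\dots,\Phi_k$ be smooth complex functions on $\Xi$. Regard $\Phi=(\Phi_1,\dots,\Phi_k)$ as a map to $\mathbb R^q$ with $q=2k$. (For the real-valued version of the theorem, take $q=k$.) For a tuple or finite configuration $x$, put
$$
T(x)=\Big(|x|,\ \sum_i\Phi(x_i)\Big)\in\mathbb Z\times\mathbb R^q .
$$
Thus $T(x+z)=T(x)+T(z)$.

Let $\Pi$ be a simple point process on $\Xi$. We assume the following.

**(H1) Intensities.** For each $r\ge1$, the $r$-point intensity measure is $\rho(x)\,dx$ with $0<\rho<\infty$.

The reduced Palm measures $P_x$ form a probability kernel, defined for almost every $x$ by
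$$
\mathbb E\sum_{x\in\Pi^{(r)}}h(x,\Pi-x)=\int_{\Xi^r}dx\,\rho(x)\int P_x(d\xi)\,h(x,\xi)
\tag{1}
$$
for all Borel $h\ge0$. Here $\Pi^{(r)}$ is the set of ordered $r$-tuples of distinct points of $\Pi$. We fix any version of this kernel.

**(H2) Regularity.** For $n\ge k$, the differential of $\Psi_n:\Xi^n\to\mathbb R^q$, $\Psi_n(x)=\sum_i\Phi(x_i)$, has full rank almost everywhere.

For $t=(n,a)$ with $n\ge k$, let $\ell_t$ be the induced volume on the submanifold of regular points of the level set $\{x\in\Xi^n:\Psi_n(x)=a\}$. In dimension zero this is counting measure.

A *window* is a relatively compact open set $D\subset\Xi$. Write
$$N=\Pi(D),\qquad W=\Pi|_{D^c},\qquad X_D=\bigsqcup_{n\ge0}D^n .$$
The last two hypotheses are imposed for every window.

**(H3) Rigidity.** There is a measurable $F$ with $T(\Pi|_D)=F(W)$ almost surely.

**(H4) Tolerance.** Almost surely on $\{N\ge k\}$, the conditional law of $\Pi|_D$ given $W$ is equivalent to $\ell_{F(W)}$ restricted to $X_D$, with the order of the points forgotten.

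These are the hypotheses of [7], except that we do not need tolerance on $\{N<k\}$.

> **Theorem.** Assume (H1)–(H4). There is a $\lambda$-null Borel set $Z\subset X$ such that, for all nonempty tuples $x,x'\notin Z$:
>
> (a) if $T(x)\ne T(x')$, then $P_x\perp P_{x'}$;
>
> (b) if $T(x)=T(x')$ and $|x|\ge k$, then $P_x\sim P_{x'}$.

This contains Ghosh's theorem, with "almost every" understood as in [7, Remark 2.1].

> **Corollary** ([7, Theorem 2.1]). Assume (H1)–(H4).
>
> (i) For all $m,n\ge1$ and almost every $(x,x')\in\Xi^m\times\Xi^n$ with $T(x)\neq T(x')$, we have $P_x\perp P_{x'}$.
>
> (ii) Let $r\ge\max(k,1)$. For almost every $a$ with respect to the image of $\rho(x)\,dx$ under $\Psi_r$, we have $P_x\sim P_{x'}$ for $\ell_{(r,a)}\otimes\ell_{(r,a)}$-almost every pair $(x,x')$.

### The coarea formula

Apart from basic measure theory, we use only the classical area and coarea formulas [6, §3.2]. For Borel $\varphi\ge0$ on $X$, they state that
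$$
\int\tau(dt)\int\ell_t(dy)\,\varphi(y)=\int_{|y|\ge k}\lambda(dy)\,J(y)\,\varphi(y).
\tag{2}
$$
For $n\ge k$ and $p=\min(nd,q)$, the function $J$ on $\Xi^n$ is the product of the $p$ singular values of $d\Psi_n$. By (H2), $J>0$ almost everywhere. The $\sigma$-finite measure $\tau$ lives on $\{(n,a):n\ge k\}$. On $\{n\}\times\mathbb R^q$ it is $1/n!$ times $p$-dimensional Hausdorff measure on $\Psi_n(\Xi^n)$. (For $k=0$, we have $J=1$ and (2) is trivial.)

Since $\ell_t$ is carried by $\{T=t\}$, taking $\varphi=1_C\circ T$ gives
$$
\tau(C)=0\quad\Longrightarrow\quad\lambda\{y:\ |y|\ge k,\ T(y)\in C\}=0 .
\tag{3}
$$

The regular points are covered by countably many relatively compact charts in which $\Psi_n$ is a projection or an embedding. So $t\mapsto\ell_t$ is a countable sum of finite Borel kernels, and Tonelli's theorem applies to it.

## 3. Proof

It suffices to find, for each window $D$, a null set outside which (a) and (b) hold for tuples in $X_D$. Indeed, take windows $D_1\subset D_2\subset\cdots$ covering $\Xi$, and let $Z$ be the union of their null sets. Any two tuples lie in a common $D_j$.

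Fix a window $D$.

### Step 1. Singularity

For $\xi\in\mathcal S$, put
$$\Delta(\xi)=F(\xi|_{D^c})-T(\xi|_D).$$
By rigidity, $\Delta(\Pi)=0$ almost surely. Removing a tuple $x\in D^r$ from $\Pi$ leaves the first term unchanged and lowers the second by $T(x)$. So almost surely $\Delta(\Pi-x)=T(x)$ for all $x\in\Pi^{(r)}\cap D^r$. Taking $h(x,\xi)=1\{x\in D^r,\ \Delta(\xi)\ne T(x)\}$ in (1), we get
$$
P_x\{\Delta=T(x)\}=1\qquad\text{for almost every }x\in D^r,\ r\ge1 .
$$
Distinct level sets of $\Delta$ are disjoint. This proves (a).

### Step 2. The process has a positive density

By (1), almost surely $\Pi$ contains no tuple from a given $\lambda$-null set. Hence, by (3), the measure $\mathbb P(T(\Pi|_D)\in\cdot\,,\ N\ge k)$ has a finite density $g$ with respect to $\tau$. Set $g(n,a)=0$ for $n<k$. Using a regular conditional law, define a finite kernel to the configurations on $D^c$ by
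$$
K_t(d\omega)=g(t)\,\mathbb P\big(W\in d\omega\mid F(W)=t\big).
$$
By rigidity, the law of $(F(W),W)$ on the event $\{N\ge k\}$ is $\tau(dt)K_t(d\omega)$. Now define measures on $\mathcal S$ by
$$
Q_t(A)=\int_{X_D}\lambda(dy)\int K_{t+T(y)}(d\omega)\,1_A(y+\omega).
\tag{4}
$$

Let $A\subset\mathcal S$ be Borel. By tolerance, $\mathbb P(\Pi\in A,\ N\ge k)$ vanishes if and only if the following quantity does:
$$
\begin{aligned}
\mathbb E\Big[1_{\{N\ge k\}}\int_{X_D}\ell_{F(W)}(dy)\,1_A(y+W)\Big]
&=\int\tau(dt)\int_{X_D}\ell_t(dy)\int K_t(d\omega)\,1_A(y+\omega)\\
&=\int_{X_D,\ |y|\ge k}\lambda(dy)\,J(y)\int K_{T(y)}(d\omega)\,1_A(y+\omega).
\end{aligned}
$$
The second equality is (2), since $t=T(y)$ for $\ell_t$-almost every $y$. We have $J>0$ almost everywhere, and $K_{T(y)}=0$ for $|y|<k$. So the last integral vanishes if and only if $Q_0(A)=0$.

The measure $Q_0$ is $\sigma$-finite, because it gives the set $\{\xi:g(T(\xi|_D))\le j\}$ mass at most $je^{\mu(D)}$. The Radon–Nikodym theorem therefore gives a Borel function $f:\mathcal S\to(0,\infty)$ with
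$$
\mathbb P(\Pi\in d\xi,\ N\ge k)=f(\xi)\,Q_0(d\xi).
\tag{5}
$$

### Step 3. Removing points shifts the index of $Q$

Let $r\ge\max(k,1)$, and let $h(x,\xi)\ge0$ vanish unless $x\in D^r$. The sum in (1) is then zero on $\{N<k\}$. By (5) and (4), its expectation is
$$
\sum_{n\ge r}\frac1{n!}\int_{D^n}dy\int K_{T(y)}(d\omega)\,f(y+\omega)\sum_{x\in y^{(r)}}h(x,\ y-x+\omega).
$$
For almost every $y$, the inner sum has $n!/(n-r)!$ terms, one for each ordered choice of $r$ coordinates. By symmetry all these terms have the same integral. So we may take $x$ to be the first $r$ coordinates and write $y=(x,z)$. Since $T(y)=T(x)+T(z)$, the expectation equals
$$
\int_{D^r}dx\int_{X_D}\lambda(dz)\int K_{T(x)+T(z)}(d\omega)\,f(x+z+\omega)\,h(x,z+\omega)
=\int_{D^r}dx\int Q_{T(x)}(d\xi)\,f(x+\xi)\,h(x,\xi).
$$

Compare this with the right side of (1) for $h(x,\xi)=1_B(x)1_A(\xi)$, where $B\subset D^r$ is Borel and $A$ runs through a countable algebra generating the Borel sets of $\mathcal S$. Outside one null set of $x\in D^r$, we obtain
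$$
\boxed{\ \rho(x)\,P_x(d\xi)=f(x+\xi)\,Q_{T(x)}(d\xi).\ }
\tag{6}
$$
Indeed, the two sides agree on that algebra and so have the same finite mass $\rho(x)$. Hence they agree on all Borel sets.

Since $f$ is strictly positive everywhere, (6) gives $P_x\sim Q_{T(x)}$. This proves (b). ∎

### Proof of the Corollary

Almost every pair in $\Xi^m\times\Xi^n$ has both entries outside $Z$, so (a) gives (i).

Taking $\varphi=1_Z$ in (2) shows that $\ell_t(Z)=0$ for $\tau$-almost every $t$. By (3), this holds at $t=(r,a)$ for almost every $a$ in the sense of (ii). For such $t$, $\ell_t\otimes\ell_t$-almost every pair satisfies $x,x'\notin Z$ and $T(x)=T(x')=t$. Now (b) gives (ii). ∎

## 4. Remarks

**Critical points.** We discarded critical points when defining $\ell_t$. For $\tau$-almost every $t$ the level set has none, by Sard's theorem when $nd\ge q$ and by the area formula when $nd<q$. By (3) and the first two sentences of Step 2, which do not use tolerance, this convention affects neither (H4) nor the Corollary.

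**Dependent pairs.** The exceptional set in the Theorem is a set of tuples rather than of pairs. So (a) and (b) hold almost surely for any random pair of nonempty tuples whose two marginal laws are absolutely continuous with respect to $\lambda$, however they are coupled. The tuples may, for instance, share some points or some of their statistics, a situation discussed separately in [7, §4].
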